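\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\tn}{\tilde\nu}
\newcommand{\HX}{H^1_{X,0}(\Omega)}

\title[Multiplicity at and beyond the critical exponent]{Multiplicity of solutions for a semilinear subelliptic Dirichlet problem at and beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $-\triangle_Xu=|u|^{p-2}u+g(\xi,u)$ in a smooth bounded domain of $\R^n$, where $\triangle_X$ is a H\"ormander operator and $g$ has no symmetry. Min-max methods give infinitely many solutions only when $p$ stays away from the critical exponent $2\tn/(\tn-2)$ and $g$ is sublinear. For every large $n$ we construct smooth vector fields, with $\tn$ arbitrarily large, for which neither restriction is needed. On every domain containing the origin, the problem with a small forcing term has infinitely many solutions for all $2<p<2n/(n-2)$. This interval contains the whole subcritical range, the critical exponent and a supercritical range. Above a threshold close to the Serrin exponent, superlinear non-odd perturbations of every order below $p-1$ are allowed. When $g=0$ the solutions are positive, have Morse index one and blow up. The threshold is asymptotically optimal.
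\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X=(X_1,\dots,X_l)$ be real smooth vector fields on $\R^n$ satisfying H\"ormander's condition, and put $\triangle_X=-\sum_iX_i^*X_i$. Let $\Omega$ be a bounded domain with smooth boundary, and let $\tn\ge3$ be its generalized M\'etivier index (see Section \ref{S2}). We consider
\begin{equation}\label{P}
\begin{cases}-\triangle_Xu=|u|^{p-2}u+g(\xi,u)&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
where $p>2$ and $g$ need not be odd in $u$. Three exponents will matter:
\[
2^\sharp_{\tn}=\frac{2\tn-2}{\tn-2},\qquad 2^*_{\tn}=\frac{2\tn}{\tn-2},\qquad 2^*_n=\frac{2n}{n-2}.
\]
They are the Serrin exponent, the critical exponent of $X$ and the Euclidean Sobolev exponent. The question is for which $p$ and $g$ problem \eqref{P} has infinitely many solutions.

For the Laplacian and a forcing term $g=g(\xi)$, the first answers are due to Bahri--Berestycki \cite{BB}, Struwe \cite{St} and Rabinowitz \cite{Ra}. Bahri--Lions \cite{BL1} and Tanaka \cite{Ta} reached $p<(2n-2)/(n-2)$. The Bahri--Lions conjecture predicts the whole subcritical range. Bahri \cite{Ba} proved this for generic $g\in H^{-1}$, and Molle--Passaseo \cite{MP} treat special domains.

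Degenerate operators were studied by Luyen--Tri \cite{LT}, Chen--Chen--Yuan \cite{CCY} and Chen--Chen--Li--Liao \cite{CCLL}. The last paper is our starting point. Put
\[
q=\frac{2p}{p-2},
\]
so that $p<2^*_{\tn}$ means $q>\tn$. Suppose that $p<2^*_{\tn}$, and that $g$ is a Carath\'eodory function with $|g|\le g_0(\xi)+C|u|^\sigma$, where $0\le\sigma<p-1$ and $g_0\in L^{p/(p-1)}(\Omega)$. Theorem 1.1 of \cite{CCLL} gives an unbounded sequence of weak solutions if the Dirichlet eigenvalues of $-\triangle_X$ satisfy
\[
\lambda_k\ge ck^{2/\vartheta}(\ln k)^{-\kappa}\quad\text{for large }k,\tag{L}
\]
with $n\le\vartheta\le\tn$ and $\kappa\ge0$, and if
\[
\frac{q-\tn}{\vartheta}>\frac p{p-1-\sigma}.\tag{A1}
\]
Theorem 1.2 of \cite{CCLL} uses the Morse index and gives the same conclusion if
\[
\frac q{\tn}>\frac p{p-1-\sigma}.\tag{A2}
\]
For $\sigma=0$, condition (A2) reads $p<2^\sharp_{\tn}$. Both conditions keep $p$ away from $2^*_{\tn}$, and both force $\sigma<1$.

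We show that degeneracy can itself produce infinitely many solutions, by a mechanism that needs neither symmetry nor subcriticality. Write
\[
n=N+2,\qquad \xi=(x,s,y)\in\R^N\times\R\times\R.
\]
Our vector fields are
\begin{equation}\label{X}
X=\big(\partial_{x_1},\dots,\partial_{x_N},\ \partial_s,\ a(x,s)\partial_y,\ y\partial_y\big).
\end{equation}
The smooth function $a$ is defined in \eqref{a}. It depends on an integer $m$ divisible by $4$, and its Taylor series at the origin is $|x|^m$. The operator $\triangle_X$ is elliptic off the line $\{x=0,\ y=0\}$, and $\tn=n+m$ for every $\Omega$ containing the origin.

Put $R=\sup_\Omega|x|$ and $\Lambda=1/(mR^2)$. We make two assumptions on $g$.
\begin{enumerate}
\item[(G.1)] $g$ is a Carath\'eodory function, bounded on $\Omega\times[-t,t]$ for each $t>0$, and $g(\xi,t)/t^{p-1}\to0$ as $t\to+\infty$, uniformly in $\xi$.
\item[(G.2)] There is $M>0$ such that $(p-1)(2M)^{p-2}\le\Lambda$ and
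\[
|g(\xi,0)|\le\Lambda M,\qquad |g(\xi,t)-g(\xi,t')|\le\Lambda|t-t'|\quad\text{for }|t|,|t'|\le2M.
\]
\end{enumerate}
Nothing is assumed about the growth of $g$ as $t\to-\infty$. Condition (G.2) holds for small bounded forcing terms. It holds on every domain if $g(\xi,0)=0$ and $\partial_tg\to0$ uniformly as $t\to0$. For a given $g$ that is locally bounded and locally Lipschitz in $t$, it holds on all sufficiently small domains.

\begin{theorem}\label{T1}
There is an absolute constant $N_0$ such that the following holds for $N\ge N_0$ and every multiple $m\ge m_0(N)$ of $4$. Let $X$ be given by \eqref{X}, let $\Omega\ni0$ be a smooth bounded domain, and let
\begin{equation}\label{range}
\frac{2m}{m-1}\le p<2^*_n,\qquad\text{that is,}\qquad n<q\le2m.
\end{equation}
If $g$ satisfies {\rm(G.1)} and {\rm(G.2)}, then \eqref{P} has weak solutions $v,u_1,u_2,\ldots$ in $\HX\cap L^\infty(\Omega)$ such that $u_j\ge v$ and
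\[
\sup_{U\cap\Omega}u_j\to+\infty\quad\text{for every neighbourhood $U$ of the origin.}
\]
If $p<2^*_{\tn}$, then $(u_j)$ is unbounded in $\HX$. If $p>2^*_{\tn}$, then $u_j\to v$ in $\HX$.
\end{theorem}

For these vector fields (L) holds with $\vartheta=n$, so (A1) covers the exponents below \eqref{range}. This gives the full range for forcing terms.

\begin{theorem}\label{T2}
Let $X$ and $\Omega$ be as in Theorem \ref{T1}. For every $p\in(2,2^*_n)$ there is $\varepsilon_0>0$ such that
\[
-\triangle_Xu=|u|^{p-2}u+g(\xi)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\]
has infinitely many weak solutions whenever $\|g\|_{L^\infty}\le\varepsilon_0$.
\end{theorem}

\begin{remark}
Fix $n$ and let $m\to\infty$. Then $2^*_{\tn}\to2$, while the admissible range remains $(2,2^*_n)$. So the critical exponent of a H\"ormander operator is not in general an upper limit for the admissible range.
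\end{remark}

The last result describes the solutions when $g=0$, and shows that the lower end of \eqref{range} is nearly the best possible.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] If $g=0$, the solutions $u_j$ of Theorem \ref{T1} can be chosen positive and of Morse index one.
\item[(ii)] Let $X$ be any H\"ormander system with $\tn\ge3$, let $2<p<2^\sharp_{\tn}$, and let $g$ satisfy {\rm(G.1)}. For each $M>0$ and each compact $K\subset\Omega$, the bounded weak solutions $u\ge-M$ of \eqref{P} are uniformly bounded on $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the Laplacian and subcritical $p$, positive solutions are bounded a priori \cite{GS}, and so are solutions of bounded Morse index \cite{BL2}. Part (i) shows that both statements fail for general H\"ormander operators. The two thresholds
\[
2^\sharp_{\tn}=2+\frac2{\tn-2}\qquad\text{and}\qquad\frac{2m}{m-1}=2+\frac2{\tn-n-1}
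\]
differ by $O(\tn^{-2})$ for fixed $n$, whereas $2^*_{\tn}-2^\sharp_{\tn}=2/(\tn-2)$. Thus the Serrin exponent, at which (A2) stops, is asymptotically the point where these a priori bounds can fail.
\end{remark}

\begin{remark}
We do not settle the Bahri--Lions conjecture for the Laplacian or for general H\"ormander operators. Our vector fields are specially constructed and are not analytic, and the dimension is large. We have not removed (G.2).
\end{remark}

The idea is as follows. Hardy's inequality in $x$ has a constant of order $N^2$. Hence confining a function to a shell $\big||x|-z\big|<z/N$ increases its cost in the $x$ directions by only an absolute factor. We make $a$ smaller on such a shell than its usual size $|x|^m$, by a factor $(C/\sqrt N)^m$. Diffusion in $y$ is then so slow that the shell traps a mountain pass solution. The gain is exponential in $m$, so it outweighs all other constants when $q\le2m$. We place one shell at each of a sequence of radii $z_j\to0$.

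To localize the solution we use the penalization method of del Pino--Felmer \cite{dPF}, with a Hardy-type truncation in the spirit of Moroz--Van Schaftingen \cite{MVS}. Theorem \ref{T3}(ii) is the classical test function argument; compare \cite{CC}. Garay--Novoa \cite{GN} found subcritical positive solutions on $\mathbb Z^d$, another setting with a preferred scale. On the Heisenberg group the subcritical Liouville theorem holds \cite{MO}.

Section \ref{S2} defines the vector fields and collects linear estimates. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}. Section \ref{S5} gives an example.

\medskip\noindent\textbf{Notations.} We write $r=|x|$ and $\|w\|=\|Xw\|_{L^2(\Omega)}$. The letter $C$ denotes absolute constants, and $c_N,C_N$ depend only on $N$. The letter $C'$ may depend on all the data, but not on the index $j$. We choose $N$ large first, then $m\ge m_0(N)\ge3n$, and finally $j$. In particular, a factor $C_Nm^{n+2}$ is at most $2^m$ and can be absorbed into $C^m$.

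\section{Preliminaries}\label{S2}

\subsection{The vector fields}

Let $\nu_i(\xi)$ be the dimension of the span at $\xi$ of the commutators of length at most $i$, with $\nu_0=0$. Then
\[
\nu(\xi)=\sum_ii\,(\nu_i(\xi)-\nu_{i-1}(\xi)),\qquad\tn=\max_{\overline\Omega}\nu.
\]
The space $\HX$ is the closure of $C_0^\infty(\Omega)$ for the norm $\|w\|_{L^2}+\|Xw\|_{L^2}$. It embeds continuously in $L^{2^*_{\tn}}(\Omega)$ and compactly in $L^2(\Omega)$, and $\|\cdot\|$ is an equivalent norm; see \cite{Yu} and \cite[Section 2]{CCLL}.

Fix $\eta,\eta_0\in C_0^\infty((1,2);[0,1])$ with $\eta=1$ on the support of $\eta_0$ and $\eta_0=1$ on $[1.4,1.6]$. Put
\[
z_j=2^{-j^2},\qquad\zeta(s)=\sum_{j\ge1}z_j\eta(2^js),\qquad\chi(s)=\sum_{j\ge1}\eta_0(2^js),
\]
and define
\begin{equation}\label{a}
b=r^4-2(1-N^{-2})\chi\zeta^2r^2+\zeta^4,\qquad a=b^{m/4}.
\end{equation}
The functions $\zeta$ and $\chi\zeta^2=\sum_jz_j^2\eta_0(2^js)$ are smooth and flat at $s=0$. Hence $a$ is smooth, and
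\[
\triangle_X=\Delta_x+\partial_s^2+\partial_y(A^2\partial_y),\qquad A=(a^2+y^2)^{1/2}.
\]

\begin{lemma}\label{Lb}
\begin{enumerate}
\item[(i)] $b\ge N^{-2}(r^4+\zeta^4)$ and $|\nabla b|\le C_Nb^{3/4}$.
\item[(ii)] $b\ge r^4/8$, unless $1<2^is<2$ and $|r-z_i|<z_i/4$ for some $i$.
\item[(iii)] If $1.4\le2^js\le1.6$ and $|r-z_j|\le z_j/N$, then $a\le(3z_j/\sqrt N)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (i) follows from $2\zeta^2r^2\le r^4+\zeta^4$. Since $2^jz_j\le1$, we have $|\zeta'|\le C$ and $|(\chi\zeta^2)'|\le C\zeta$. Thus $|\nabla b|\le C(r+\zeta)^3\le C_Nb^{3/4}$.

If $\chi(s)=0$, then $b\ge r^4$. Otherwise $1<2^is<2$ and $\zeta(s)=z_i$ for some $i$, so $b\ge(r^2-z_i^2)^2$. For $|r-z_i|\ge z_i/4$ this is at least $(9/25)^2r^4\ge r^4/8$, which proves (ii).

In case (iii), $b=(r^2-z_j^2)^2+2N^{-2}z_j^2r^2\le17z_j^4/N^2$.
\end{proof}

\begin{lemma}
The system \eqref{X} satisfies H\"ormander's condition, and $\tn=n+m$ if $0\in\Omega$.
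\end{lemma}

\begin{proof}
We have $\partial_{x_1}^ma=m!$ everywhere. So $\partial_y$ is obtained from a commutator of length $m+1$, and $\nu\le(n-1)+(m+1)$. The commutators of length between $2$ and $m$ are multiples of $(D^\beta a)\partial_y$ with $|\beta|<m$. They vanish at the origin, as do $a\partial_y$ and $y\partial_y$. Hence $\nu(0)=n+m$.
\end{proof}

\begin{lemma}\label{Lbox}
There is $c_N\in(0,1/N]$ with the following property. Let $\xi_0=(x_0,s_0,y_0)$ with $r_0=|x_0|>0$, and put $A_0=A(\xi_0)$ and $\varrho=c_N\min(r_0,1)/m$. Then $A_0/4\le A\le4A_0$ on the set
\[
|(x,s)-(x_0,s_0)|\le\varrho,\qquad|y-y_0|\le\varrho A_0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lb}(i), $b^{1/4}$ is $C_N$-Lipschitz and at least $r/\sqrt N$. If $c_N$ is small, $a=(b^{1/4})^m$ therefore changes by at most a factor $2$ on this set. Also $|y-y_0|\le A_0/4$ there.
\end{proof}

\subsection{Some linear estimates}

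For $z>0$ put
\begin{equation}\label{W}
\gamma=\frac{N-2}2,\qquad\rho=(r^2+z^2)^{1/2},\qquad W=\frac{\gamma^2}{4\rho^2},\qquad\psi=\rho^{-\gamma}.
\end{equation}
Direct differentiation gives
\begin{equation}\label{super}
-\triangle_X\psi=\gamma\rho^{-\gamma-2}\Big(N-(\gamma+2)\frac{r^2}{\rho^2}\Big)\ge4W\psi.
\end{equation}
Testing \eqref{super} with $w^2/\psi$ yields Hardy's inequality
\begin{equation}\label{hardy}
4\int_\Omega Ww^2\le\|w\|^2\qquad\text{for }w\in\HX.
\end{equation}

\begin{lemma}\label{Lkato}
Let $0\le w\in\HX$ satisfy $\int Xw\cdot X\varphi\le\int F\varphi$ for all bounded nonnegative $\varphi\in\HX$, where $0\le F\in L^1(\Omega)$. Then the extensions by zero satisfy $-\triangle_Xw\le F$ in $\mathcal D'(\R^n)$.
\end{lemma}

\begin{proof}
For $0\le\varphi\in C_0^\infty(\R^n)$, test with $\varphi\min(w/\delta,1)$. Discard the nonnegative term containing $|Xw|^2$ and let $\delta\to0$.
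\end{proof}

We also need the standard small energy estimate. Let $B$ be the unit ball of $\R^n$.

\begin{lemma}\label{Lmoser}
There are $\delta_n,C_n>0$ with the following property. Let $\mathcal A$ be a measurable symmetric matrix with $\frac1{16}\le\mathcal A\le16$, let $\theta\in\{0,1\}$, and let $0\le u\in H^1(B)$ satisfy
\[
-\operatorname{div}(\mathcal A\nabla u)\le4u+2\theta u^{\frac{n+2}{n-2}}.
\]
If $\theta=0$ or $\|u\|_{H^1(B)}\le\delta_n$, then $\sup_{B/2}u\le C_n\int_Bu$.
\end{lemma}

\begin{proof}
Write the right side as $Vu$. If $\theta=1$, then $u^{4/(n-2)}$ is small in $L^{n/2}(B)$. Test with $\varphi^2u\min(u,k)^{4/(n-2)}$, where $\varphi$ is a cutoff, absorb the critical term by Sobolev's inequality, and let $k\to\infty$. This bounds $u$ in $L^{2n^2/(n-2)^2}(\frac34B)$.

In both cases $V$ is therefore bounded in $L^t(\frac34B)$, with $t=n^2/(2n-4)>n/2$. The De Giorgi--Moser estimate \cite[Theorem 4.1]{HL} gives the result.
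\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Put
\[
\alpha=\frac2{p-2}=\frac q2-1,\qquad\beta=\tn-2-\gamma=m+\frac N2+1,\qquad\varepsilon=\frac1{16m}.
\]
By \eqref{range},
\begin{equation}\label{exps}
\gamma<\alpha<m<\beta\le2m,\qquad\varepsilon\le\frac1{8q}.
\end{equation}

We first find the solution $v$. Let $f(\xi,t)=|t|^{p-2}t+g(\xi,t)$. By (G.2), $f$ is $2\Lambda$-Lipschitz for $|t|\le2M$, and $|f|\le3\Lambda M$ for $|t|\le M$. Comparison with $(R^2-r^2)/(2N)$ shows that $(-\triangle_X)^{-1}$ has norm at most $R^2/(2N)$ on $L^\infty(\Omega)$. Hence $v\mapsto(-\triangle_X)^{-1}f(\cdot,v)$ is a contraction of the ball $\|v\|_{L^\infty}\le M$. Let $v$ be its fixed point.

We look for $u=v+w$ with $w\ge0$. The equation becomes
\begin{equation}\label{eqw}
-\triangle_Xw=w^{p-1}+e(\xi,w),\qquad e(\xi,t)=f(\xi,v+t)-f(\xi,v)-t^{p-1}.
\end{equation}
By (G.2) and (G.1),
\begin{equation}\label{e}
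|e(\xi,t)|\le3\Lambda t\quad(0\le t\le M),\qquad|e(\xi,t)|\le\varepsilon t^{p-1}+C't\quad(t\ge0).
\end{equation}

Fix a large $j$ and take $z=z_j$ in \eqref{W}. Put
\[
D=\{\xi\in\Omega:z/2<r<2z\},\qquad T=W^{1/(p-2)}=\Big(\frac\gamma{2\rho}\Big)^\alpha.
\]
For $t\ge0$ define
\[
h_0(\xi,t)=\begin{cases}t^{p-1},&\xi\in D,\\ \min(t^{p-1},Wt),&\xi\notin D.\end{cases}
\]
Let $h=h_0+\tilde e$, where $\tilde e$ is the point of the interval
\[
\big[-\varepsilon(h_0+Wt),\ \varepsilon(h_0+Wt)\big]
\]
nearest to $e$. Set $h_0=h=0$ for $t<0$. Then, for $t\ge0$,
\begin{equation}\label{hup}
h(\xi,t)\le2Wt+2t^{p-1}\mathbf 1_{\{\xi\in D,\ t>T\}}.
\end{equation}
Let $H$ be the primitive of $h$ in $t$ that vanishes at $0$, and let
\[
I(w)=\frac12\|w\|^2-\int_\Omega H(\xi,w).
\]
We solve the penalized equation $-\triangle_Xw=h(\xi,w)$, and then show that the penalization does not act on the solution.

\begin{proposition}\label{Pmp}
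The functional $I$ has a nontrivial critical point $w\ge0$ at the mountain pass level, and
\begin{equation}\label{energy}
\|w\|^2+\int_Dw^p\le N^q\Big(\frac C{\sqrt N}\Big)^mz^{\tn-q}.
\end{equation}
\end{proposition}

\begin{proof}
The operator is uniformly elliptic near $\overline D$, and $p<2^*_n$. Thus $\HX$ embeds compactly in $L^p(D)$. Outside $D$, the function $h$ has linear growth with a bounded coefficient. Hence $I$ is of class $C^1$, and bounded Palais--Smale sequences have convergent subsequences. By \eqref{hup} and \eqref{hardy}, $I(w)\ge\frac14\|w\|^2-c\|w\|^p$ for some $c=c(j)$.

Define $\mu$ by $\frac1\mu=\frac12-\frac1{2q}=\frac1p+\frac1{2q}$. Since $h_0/t$ is nondecreasing, the primitive of $h_0$ is at most $\frac12th_0$. The contribution of $\tilde e$ to $\frac1\mu th-H$ is therefore at most $\varepsilon(th_0+Wt^2)$ in absolute value. Using $\varepsilon\le1/(8q)$, we find
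\[
\frac1\mu th-H\ge\frac1{4q}t^p\mathbf 1_D-\frac3{4q}Wt^2\qquad(t\ge0).
\]
With \eqref{hardy}, this gives
\begin{equation}\label{AR}
I(w)-\frac1\mu\langle I'(w),w\rangle\ge\frac1{4q}\Big(\|w\|^2+\int_Dw_+^p\Big).
\end{equation}
So the Palais--Smale condition holds.

Let $A_*=(3z/\sqrt N)^m$ and
\[
P=\big\{|r-z|<z/N,\ \ |s-1.5\cdot2^{-j}|<z,\ \ |y|<zA_*\big\}.
\]
For large $j$ we have $\overline P\subset D$. Lemma \ref{Lb}(iii) gives $A\le2A_*$ on $P$. Choose $\phi\in C_0^\infty(P;[0,1])$ to be a product of cutoffs in $r$, $s$ and $y$, equal to $1$ when the three widths are halved. Then $|X\phi|\le CN/z$. Since $r^{N-1}$ varies by an absolute factor on $P$, we also have $\int\phi^p\ge|P|/C$.

On $D$ we have $H\ge(1-\varepsilon)t^p/p-\varepsilon Wt^2/2$. Hence
\[
I(t\phi)\le t^2\|\phi\|^2-\frac{t^p}{2p}\int\phi^p,
\]
and
\[
\max_{t>0}I(t\phi)\le\|\phi\|^2\Big(\frac{4\|\phi\|^2}{\int\phi^p}\Big)^\alpha\le\Big(\frac{CN}z\Big)^q|P|.
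\]

Let $c_j$ be the infimum of $\max I$ over paths from $0$ to $\{I<0\}$. The mountain pass theorem \cite{AR} gives a critical point $w$ with $I(w)=c_j>0$. Testing with its negative part shows that $w\ge0$. Finally, $|P|\le C_Nz^nA_*$ and $C^q\le C^{2m}$, so \eqref{energy} follows from \eqref{AR}.
\end{proof}

We extend $w$ by zero. By \eqref{hup} and Lemma \ref{Lkato},
\begin{equation}\label{sub}
-\triangle_Xw\le2Ww+S\quad\text{in }\R^n,\qquad S=2w^{p-1}\mathbf 1_{D\cap\{w>T\}}.
\end{equation}
Away from $\{x=0\}$, this inequality is locally uniformly elliptic and subcritical. Thus $w$ is locally bounded there, and it is continuous in $\Omega\cap\{x\ne0\}$.

We do not know where $w$ is centred in the variables $(s,y)$. The next estimate is independent of this.

\begin{lemma}\label{LL1}
For $r_0\ge z/3$,
\[
\int_{\{r\le2r_0\}}w\le\Big(\frac Nz\Big)^\alpha\Big(\frac C{\sqrt N}\Big)^mz^\beta r_0^{\gamma+2}.
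\]
\end{lemma}

\begin{proof}
The function $w$ has compact support and $\psi$ is smooth. Testing \eqref{sub} with $\psi$ and using \eqref{super}, we obtain
\[
2\int W\psi w\le\int S\psi\le z^{-\gamma}\int S.
\]
On $D$ we have $T\ge(N/(Cz))^\alpha$, so
\[
\int S\le2(Cz/N)^\alpha\int_Dw^p.
\]
On $\{r\le2r_0\}$ we have $1/(W\psi)\le C_Nr_0^{\gamma+2}$. Now use \eqref{energy}, together with $q=2\alpha+2$ and $\tn-q+\alpha-\gamma=\beta-\alpha$.
\end{proof}

\begin{proposition}\label{Ppoint}
Let $\xi_0\in\Omega$ and $r_0=|x_0|$.
\begin{enumerate}
\item[(i)] If $z/3\le r_0\le z_{j-1}/2$ and $A(\xi_0)\ge(r_0/2)^m$, then
\[
w(\xi_0)\le\Big(\frac Nz\Big)^\alpha\Big(\frac C{\sqrt N}\Big)^m\Big(\frac z{r_0}\Big)^\beta.
\]
\item[(ii)] If $r_0\ge z_{j-1}/2$, then $w(\xi_0)\le C'z^{-\alpha}(z/r_0)^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\varrho$ and $A_0$ from Lemma \ref{Lbox}. For $(x',s',y')\in B$ put
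\[
\tilde w(x',s',y')=\varrho^\alpha w(x_0+\varrho x',\ s_0+\varrho s',\ y_0+\varrho A_0y').
\]
We have $\varrho^2W\le1$ on the corresponding ellipsoid, and $t^{p-1}\le t+t^{(n+2)/(n-2)}$. By \eqref{sub}, $\tilde w$ therefore satisfies the inequality of Lemma \ref{Lmoser}, with $\mathcal A=\operatorname{diag}(1,\dots,1,A^2/A_0^2)$. We may take $\theta=0$ unless the ellipsoid meets $D$.

Suppose that it meets $D$. Then we are in case (i), with $r_0\le3z$. Consequently
\[
\frac{c_Nz}{3m}\le\varrho\le\frac{3z}N,\qquad A_0\ge(z/6)^m.
\]
By \eqref{hardy}, $\int_{\{r\le4z\}}w^2\le C_Nz^2\|w\|^2$. Using \eqref{energy}, we get
\begin{align*}
\|\tilde w\|^2_{H^1(B)}&\le C\varrho^{q-n}A_0^{-1}\big(1+C_Nz^2\varrho^{-2}\big)\|w\|^2\\
&\le C_Nm^{n+2}\Big(\frac{3z}N\Big)^qz^{-n}\Big(\frac6z\Big)^m\|w\|^2\\
&\le C_Nm^{n+2}\Big(\frac C{\sqrt N}\Big)^m.
\end{align*}
Choose $N_0$ so that $C/\sqrt N\le1/2$. The last expression is then below $\delta_n^2$ for $m\ge m_0(N)$, uniformly in $p$ and $j$.

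Lemma \ref{Lmoser} thus applies in all cases and gives
\[
w(\xi_0)\le C_N\varrho^{-n}A_0^{-1}\int_{\{r\le2r_0\}}w.
\]
In case (i), $\varrho=c_Nr_0/m$ and $A_0\ge(r_0/2)^m$. In case (ii), $\varrho\ge r_0/C'$, and $A_0\ge N^{-m/2}r_0^m$ by Lemma \ref{Lb}(i). Both claims now follow from Lemma \ref{LL1}, because $n+m-\gamma-2=\beta$.
\end{proof}

\begin{proposition}\label{Pout}
For large $j$, we have $w\le T/2$ in $\Omega\setminus D$, and also at every point covered by Proposition \ref{Ppoint}(i).
\end{proposition}

\begin{proof}
For $r\ge z/3$ we have $T\ge(N/(Cr))^\alpha$. At the points of Proposition \ref{Ppoint}(i), \eqref{exps} gives
\[
\frac wT\le C^\alpha\Big(\frac C{\sqrt N}\Big)^m\Big(\frac zr\Big)^{\beta-\alpha}\le\Big(\frac C{\sqrt N}\Big)^m\le\frac12,
\]
provided that $N_0$ is large. By Lemma \ref{Lb}(ii), these points include all points of $\Omega\setminus D$ with $z/3\le r\le z_{j-1}/2$.

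For $r\ge z_{j-1}/2$, Proposition \ref{Ppoint}(ii) gives
\[
w/T\le C'(z_j/z_{j-1})^{\beta-\alpha}.
\]
The right side tends to $0$ as $j\to\infty$.

It remains to treat $r<z/3$. Put
\[
\overline w=\Big(\frac\gamma{4z}\Big)^\alpha\Big(\frac z\rho\Big)^\gamma.
\]
For $r\le z/2$ we have $z\le\rho\le1.2z$, and hence
\[
C^{-m}(N/z)^\alpha\le\overline w\le T/2.
\]
If $N_0$ is large, Proposition \ref{Ppoint}(i) shows that $w\le\overline w$ for $z/3\le r\le z/2$. Therefore $\varphi=(w-\overline w)_+\mathbf 1_{\{r<z/2\}}$ belongs to $\HX$. In $\{r<z/2\}$ we have $-\triangle_Xw\le2Ww$ and $-\triangle_X\overline w\ge2W\overline w$. Testing with $\varphi$ and using \eqref{hardy}, we find
\[
\|\varphi\|^2\le2\int W\varphi^2\le\frac12\|\varphi\|^2.
\]
So $\varphi=0$, and $w\le\overline w\le T/2$ for $r\le z/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Pout}, $w$ is bounded and $h_0(\xi,w)=w^{p-1}$ in $\Omega$. To see that $\tilde e(\xi,w)=e(\xi,w)$, we must check that
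\begin{equation}\label{clip}
|e(\xi,w)|\le\varepsilon(w^{p-1}+Ww).
\end{equation}
By \eqref{e}, there is $r_*>0$, independent of $j$, such that \eqref{clip} holds for $r\le r_*$ and large $j$. For $r\ge r_*$, Proposition \ref{Ppoint}(ii) gives $w\le C'z^{\beta-\alpha}\le M$ when $j$ is large. There $|e|\le3\Lambda w$. Moreover
\[
\varepsilon W\ge\frac{\gamma^2}{128mR^2}\ge3\Lambda
\]
if $z\le R$ and $N\ge42$. This proves \eqref{clip}. Hence $w=w_j$ solves \eqref{eqw}, and $u_j=v+w_j$ is a bounded weak solution of \eqref{P}.

Testing the equation with $w$ and using \eqref{hup} and \eqref{hardy}, we obtain
\begin{equation}\label{neh}
0<\|w\|^2\le4\int_{D\cap\{w>T\}}w^p.
\end{equation}
So $w>T\ge(N/(Cz_j))^\alpha$ at some point $\xi_j\in D$. By Proposition \ref{Pout}, $A<(r/2)^m$ at that point. This forces $|y|<z_j^m$ and, by Lemma \ref{Lb}(ii), $0<s<2^{1-j}$. Thus $\xi_j\to0$, and $\sup_{U\cap\Omega}u_j\to+\infty$ for every neighbourhood $U$ of the origin.

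If $p<2^*_{\tn}$, then \eqref{neh} and the Sobolev inequality give
\[
\|w_j\|^2\le C'|D|^{1-p/2^*_{\tn}}\|w_j\|^p.
\]
Since $|D|\to0$, it follows that $\|w_j\|\to\infty$. If $p>2^*_{\tn}$, then $q<\tn$, and \eqref{energy} gives $\|w_j\|\to0$. We finish by discarding finitely many indices and relabelling.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S4}

We first verify (L).

\begin{proposition}\label{Peig}
For the system \eqref{X}, $\lambda_k\ge c\,(k/\ln k)^{2/n}$ for large $k$, with $c>0$.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small. Divide the $(x,s)$ space into cubes of side $\delta$. Divide the $y$ axis at the points $\pm y_i$, where
\[
y_i=\delta^m\big((1+\delta)^i-1\big),\qquad y_{i+1}-y_i=\delta(\delta^m+y_i).
\]
At most $C'\delta^{-n}\ln(1/\delta)$ of the resulting boxes meet $\Omega$. Suppose that $u\in\HX$, extended by zero, has mean zero on each of them.

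On the boxes meeting $\{r<\delta\}$ we have $r\le C_N\delta$. By \eqref{hardy} with $z=\delta$, their total contribution to $\int u^2$ is at most $C_N\delta^2\|u\|^2$.

On any other box, Lemma \ref{Lb}(i) gives $A\ge(\delta^m+|y|)/C'$. Poincar\'e's inequality on that box then bounds $\int u^2$ by $C'\delta^2\int|Xu|^2$.

Thus $\int u^2\le C'\delta^2\|u\|^2$ on a subspace of codimension at most $C'\delta^{-n}\ln(1/\delta)$. The min-max principle gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $n<q\le2m$, choose $M$ with $(p-1)(2M)^{p-2}=\Lambda$. Theorem \ref{T1} then applies with $\varepsilon_0=\Lambda M$.

If $q>2m$, then $p$ is subcritical. By Proposition \ref{Peig}, (L) holds with $\vartheta=n$ and $\kappa=2/n$. Since $m\ge3n$,
\[
\frac{q-\tn}n>\frac{m-n}n\ge2>\frac p{p-1}.
\]
This is (A1) with $\sigma=0$, so \cite[Theorem 1.1]{CCLL} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
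(i) When $g=0$ we have $v=0$, $h=h_0$ and $u_j=w$. The Harnack inequality \cite{CDG} shows that $w>0$ in $\Omega$.

Let $\phi\in C_0^\infty(\Omega)$ satisfy $\int w^{p-1}\phi=0$, and put $w_\tau=w+\tau\phi$. For small $\tau$, the function $t^{-1}\frac d{dt}I(tw_\tau)$ decreases strictly to $-\infty$. So $t\mapsto I(tw_\tau)$ has a unique positive critical point. That point is the maximum, and the maximum value is at least $c_j$.

By Proposition \ref{Pout}, $tw_\tau<T$ outside $D$ when $(t,\tau)$ is near $(1,0)$. For such $(t,\tau)$,
\[
I(tw_\tau)=\frac{t^2}2\|w_\tau\|^2-\frac{t^p}p\int(w_\tau)_+^p.
\]
The critical point of this expression tends to $1$ as $\tau\to0$. Therefore
\[
c_j\le\frac1q\Big(\frac{\|w_\tau\|}{\|(w_\tau)_+\|_{L^p}}\Big)^q,
\]
with equality at $\tau=0$. Expanding to second order in $\tau$ gives
\[
\|\phi\|^2-(p-1)\int w^{p-2}\phi^2\ge0.
\]
By density, this quadratic form is nonnegative on a hyperplane of $\HX$. It is negative at $\phi=w$. Hence the Morse index is one.

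(ii) Put $w=u+M+1\ge1$. By (G.1),
\[
\tfrac12w^{p-1}-C'\le-\triangle_Xw\le C'w^{p-1},
\]
with $C'$ independent of $u$. Let $\varphi\in C_0^\infty(\Omega;[0,1])$ equal $1$ near $K$, and let $k=2(p-1)/(p-2)$. Then
\[
|\triangle_X\varphi^k|\le C'\varphi^{k-2}=C'\varphi^{k/(p-1)}.
\]
Testing the first inequality with $\varphi^k$ and applying Young's inequality, we get $\int w^{p-1}\varphi^k\le C'$.

Near $K$ we therefore have $-\triangle_Xw\le Vw$, where $V=C'w^{p-2}$ is bounded in $L^t$ for $t=(p-1)/(p-2)$. The assumption $p<2^\sharp_{\tn}$ is equivalent to $t>\tn/2$. Moser's iteration, based on the embedding in $L^{2^*_{\tn}}$, bounds $\sup_Kw$ by a constant times the $L^1$ norm of $w$ near $K$. That norm is already bounded.
\end{proof}

\section{An example}\label{S5}

\begin{example}
Let $X$ and $\Omega$ be as in Theorem \ref{T1}, and consider
\[
-\triangle_Xu=|u|^{p-2}u+d(\xi)|u|^\sigma\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
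\]
where $d\in L^\infty(\Omega)$ is arbitrary and $1<\sigma<p-1$. The perturbation is even in $u$. Since $\sigma>1$, neither (A1) nor (A2) holds for any $p$.

Conditions (G.1) and (G.2) hold once $M$ is small, with no restriction on the size of $d$ or $\Omega$. Here $v=0$. Theorem \ref{T1} gives infinitely many bounded nonnegative solutions for every $p$ with
\[
2+\frac2{m-1}\le p<2+\frac4{n-2}.
\]
The critical exponent $2^*_{\tn}=2+4/(n+m-2)$ lies in the interior of this interval. As $m\to\infty$, the proportion of $[2^\sharp_{\tn},2^*_{\tn}]$ that the interval covers tends to one.
\end{example}

\end{document}
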